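# Censored Hamilton–Jacobi equations of order at least one: well-posedness and a critical exponent at the boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove well-posedness of the generalized Dirichlet and state-constraint problems for Hamilton–Jacobi equations with the censored fractional Laplacian of order $\sigma\in[1,2)$ and gradient growth $m>\sigma$. This case was left open by Barles and Topp. The boundary condition changes at $m_*=1/(2-\sigma)$. For $m\ge m_*$, the usual viscosity formulation is well posed and the state constraint is a Neumann condition. For $m<m_*$, that formulation can have a continuum of solutions, and a stronger condition restores uniqueness. We also solve the ergodic problem and determine the large-time behaviour, without convexity. The main tool is an explicit coupling of censored jumps that works up to the boundary.

## 1. Introduction

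Let $\Omega\subset\mathbb R^N$ be a bounded $C^2$ domain, and let
$$Lu(x)=\mathrm{P.V.}\int_\Omega\frac{u(y)-u(x)}{|y-x|^{N+\sigma}}\,dy .$$
For $\lambda\ge0$ we study
$$u_t+\lambda u-Lu+H(x,Du)=0\quad\text{in }\Omega\times(0,T)\tag{1}$$
and its stationary version. The model Hamiltonian is $b(x)|p|^m-f(x)$, with $b>0$ and $m>\sigma$. Boundary data need not be attained.

### Previous results

For the Laplacian and $m>2$, the theory is due to Lasry–Lions [16], Barles–Da Lio [4] and Tchamba [18]. Barles and Topp [1] developed it for general censored operators of order $\sigma<1$. They left well-posedness for $\sigma\ge1$, $m>\sigma$ open, noting that even the meaning of the equation on the boundary is unclear.

For $\sigma\ge1$, the closest results are the following.

- Hölder estimates for subsolutions are proved in [2]. Comparison and Lipschitz estimates in $\mathbb R^N$ are proved in [9, 10].
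- Quaas and Topp [17] construct solutions that blow up at the boundary when $(\sigma+1)/2<m\le\sigma$, with partial uniqueness.
- For the linear Neumann problem in a half-space, [3] proves comparison under Hölder continuity of exponent greater than $\sigma-1$ at the boundary. It leaves the semicontinuous case open. The nonlinear theory of [12] requires $\sigma<1$. For linear variational regularity, see [11].

### Setting

Throughout, $1\le\sigma<2$ and $m>\sigma$. Except in Theorem 4, $H\in C(\overline\Omega\times\mathbb R^N)$ satisfies:

**(H1)** $H=H_\infty+o(|p|^m)$ as $|p|\to\infty$, uniformly in $x$. Here $H_\infty$ is continuous, positively $m$-homogeneous in $p$, and positive for $p\neq0$.

**(H2)** $H^\mu(x,p):=\mu H(x,p/\mu)\ge H(x,p)-C_H(1-\mu)$ for $\frac12\le\mu\le1$.

These hold for the model with continuous $b,f$. For the Lipschitz estimate only, we also use:

**(H3)** For some $\theta_0>0$, $|H(x,p)-H(y,q)|\le C(1+R^m|x-y|^{\theta_0}+R^{m-1}|p-q|)$ whenever $R\ge\max\{1,|p|,|q|\}$.

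This holds for the model when $b$ is Hölder continuous.

Fix $\rho\in C_b^2(\mathbb R^N)$ with $\rho\le\frac12$ and $\Omega=\{\rho>0\}$, equal to the signed distance to $\partial\Omega$ on $\{|\rho|<\delta_0\}$. Put $n=D\rho$ and $\partial_n=n\cdot D$, so $n$ points **inward**. Set
$$\kappa=\sigma-1,\qquad\gamma=\frac{m-\sigma}{m-1},\qquad m_*=\frac1{2-\sigma}.$$
In a half-space, $\rho^\kappa$ is $L$-harmonic, while $\rho^\gamma$ balances $L$ against $|Du|^m$. We distinguish:

- the *reflecting regime* $m\ge m_*$, equivalently $\gamma\ge\kappa$, which includes $\sigma=1$;
- the *singular regime* $\sigma<m<m_*$, equivalently $\gamma<\kappa$.

Viscosity sub- and supersolutions are bounded on bounded time intervals. Subsolutions are extended to the closure by upper limits from the interior. Supersolutions are lower semicontinuous on the closure. A function $\zeta$ *touches $v$ from below* where $v-\zeta$ has a local minimum.

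At a lateral boundary point $X_0$, consider three conditions on $v$.

**(R)** If $\zeta\in C^2$ and $v-\zeta$ has a global minimum at $X_0$, then $\limsup\,\{\zeta_t+\lambda v(X_0)-L\zeta+H(x,D\zeta)\}\ge0$ as interior points tend to $X_0$.

**(N)** Every $\zeta\in C^2$ touching $v$ from below at $X_0$ has $\partial_n\zeta(X_0)\le0$.

**(S)** No function $\zeta-k\rho^\kappa$, with $\zeta\in C^2$ and $k>0$, touches $v$ from below at $X_0$.

Condition (R) is the usual viscosity inequality up to the boundary. Let **(B)** mean (N) in the reflecting regime and (S) in the singular regime.

Let the boundary datum $g$ be continuous, or $g\equiv+\infty$ for the state constraint. A *subsolution of problem* (D) is a subsolution of (1) with $u\le g$ on the lateral boundary. A *supersolution of* (D) is a supersolution of (1) that satisfies (B) wherever $v<g$. A *solution* is continuous on the closure and is both. The stationary definitions are the same.

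### Results

**Theorem 1 (well-posedness).**

(a) If $u,v$ are a sub- and a supersolution of (D) and $u\le v$ at $t=0$, then $u\le v$ on $\overline\Omega\times[0,T)$. Every $u_0\in C(\overline\Omega)$ with $u_0\le g(\cdot,0)$ on $\partial\Omega$ is the initial value of a unique global solution.

(b) For $\lambda>0$, comparison holds for the stationary problem, which has a unique solution.

In particular, the solution is the largest subsolution with the given data.

For $0<\alpha<1$ define
$$\Lambda_\alpha=c_0\int_0^1\frac{(1-t^\alpha)(t^{\kappa-\alpha}-1)}{(1-t)^{1+\sigma}}\,dt,\qquad c_0=\int_{\mathbb R^{N-1}}\frac{dz'}{(1+|z'|^2)^{(N+\sigma)/2}},$$
with $c_0=1$ if $N=1$. Then $\Lambda_\alpha$ has the sign of $\alpha-\kappa$. In the singular regime put
$$k_*(x)=\left(\frac{|\Lambda_\gamma|}{\gamma^mH_\infty(x,-n(x))}\right)^{1/(m-1)},\qquad x\in\partial\Omega .$$

**Theorem 2 (the transition at $m_*$).** Let $u$ solve the stationary problem (D), and let $\Gamma=\{x\in\partial\Omega:u<g\}$.

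(a) Suppose $m\ge m_*$. Replacing (B) by (R) does not change the notion of supersolution of (D). On $\Gamma$ we have $\partial_nu=0$, in the sense that $u$ and $-u$ satisfy (N). If $\sigma>1$ and (H3) holds, then $u$ is locally Lipschitz in $\Omega\cup\Gamma$.

(b) Suppose $m<m_*$. Then $u\in C^\gamma(\overline\Omega)$, and at every $x_0\in\Gamma$,
$$\liminf_{x\to x_0}\frac{u(x)-u(x_0)}{|x-x_0|^\gamma}<0 .\tag{2}$$
No $C^2$ function touches $u+k\rho^\gamma$ at $x_0$ from below if $k<k_*(x_0)$, or from above if $k>k_*(x_0)$. If (B) is replaced by (R), the problem $u-Lu+|Du|^m=0$, $g=1$, has a continuum of solutions.

Thus, for $\sigma>1$, the optimal Hölder exponent on $\Gamma$ tends to $\sigma-1$ as $m\uparrow m_*$, but solutions are Lipschitz at $m=m_*$. Since $m_*\to\infty$ as $\sigma\to2$, the transition has no second-order counterpart.

**Theorem 3 (large time).** Let $\lambda=0$ and $\nu_0=(\operatorname{diam}\Omega)^{-N-\sigma}$. There is a unique $\bar c$ for which $-L\chi+H(x,D\chi)=\bar c$ has a state-constraint solution, and $\chi$ is unique up to a constant. Let $u$ solve (D), with $g$ independent of time.

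(a) If $\bar c>0$ or $g\equiv+\infty$, then $\|u(\cdot,t)+\bar ct-\chi-C_1\|_\infty\le Ce^{-\nu_0|\Omega|t}$ for some constant $C_1$.

(b) If $\bar c=0$, then $u(\cdot,t)-\chi$ converges uniformly to a constant.

(c) If $\bar c<0$ and $g$ is finite, the stationary problem has a unique solution, and $u(\cdot,t)$ converges to it uniformly.

The method also answers the question of [3] for $L$ in bounded $C^2$ domains when $\sigma>1$.

**Theorem 4 (Neumann problem).** Let $1<\sigma<2$ and $\lambda>0$, and let $H$ be any continuous function with $|H|\le C(1+|p|)$. Let $u$ and $-v$ be bounded and upper semicontinuous on $\overline\Omega$, with $u$ a stationary subsolution and $v$ a stationary supersolution in $\Omega$. If $-u$ and $v$ satisfy (N) on $\partial\Omega$, then $u\le v$.

We use several known devices: comparing $\mu u$ with $v$ [2, 9], coupling Lévy measures [14], the barrier of [8], and the Ishii–Lions method [15] combined with a prior Hölder bound [10]. The main new ingredients are Lemma 6 and Proposition 7.

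## 2. Preliminaries

Write $\nu(dz)=|z|^{-N-\sigma}dz$, $\ell(a)=\int_a^1t^{-\sigma}dt$ and $F[u]=-Lu+H(x,Du)$. Note that $\ell(0^+)=\infty$.

If a $C^2$ function touches a subsolution $u$ from above at an interior point, then $Lu$ exists there and the viscosity inequality holds with this value [7, Lemma 3.3]. The same applies to supersolutions. We use interior stability and the interior part of Perron's method in their standard forms [5].

We often *perturb a contact point*, as follows. A local minimum of $v-\Psi$ at $x_0$ becomes strict and global after subtracting a multiple of $|x-x_0|^2$ from $\Psi$. If $\Psi_j\to\Psi$ uniformly, minimum points $x_j$ of $v-\Psi_j$ then satisfy $x_j\to x_0$ and $v(x_j)\to v(x_0)$. In particular, the condition $v<g$ persists.

By (H1), $c|p|^m-C\le H\le C(1+|p|^m)$. For fixed $\mu\in[\frac12,1)$ and small $|x-y|$, we also have
$$H^\mu(x,p+q)-H(y,p+q')\ge c_\mu|p|^m-C_\mu(1+|q|^m+|q'|^m),\tag{3}$$
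$$H^\mu(x,p+q)-H(x,p)\ge-(C_H+1)(1-\mu)-C_\mu|q|^m.\tag{4}$$
Indeed, $H^\mu$ has principal part $\mu^{1-m}H_\infty$. This gives (3) when $1+|q|+|q'|\ll|p|$, and the growth bounds give it otherwise. Inequality (4) follows from (3) if $|q|\ge1$ or $|p|$ is large. In the remaining case it follows from (H2) and uniform continuity.

Let $0<a=\rho(x)<\delta_0$. Let $\Delta_x$ be the symmetric difference of $\Omega-x$ and $\{z:a+n(x)\cdot z>0\}$. On $\Delta_x$ we have $|z|\ge a$ and $|a+n(x)\cdot z|\le C|z|^2$. Hence $|\Delta_x\cap B_R|\le CR^{N+1}$. Summing over dyadic shells gives
$$\int_{\Delta_x\cap B_R}|z|\,d\nu\le CR^{2-\sigma},\qquad\nu(\Delta_x\cap B_1)\le Ca^{1/2-\sigma}.\tag{5}$$

Expansions of the following kind are known [6, 17]. We include the uniform version that we need.

**Lemma 1.**

(a) For $\zeta\in C^2$, $L\zeta=c_0\ell(\rho)\,\partial_n\zeta+O(\|\zeta\|_{C^2})$. In particular, $L\zeta$ is bounded below if $\partial_n\zeta\ge0$ on $\partial\Omega$.

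(b) For $\alpha$ in a compact subset of $(0,1)$, there is $\varepsilon_0>0$ such that $L\rho^\alpha=(\Lambda_\alpha+O(\rho^{\varepsilon_0}))\rho^{\alpha-\sigma}$, uniformly in $\alpha$.

(c) If $\sigma>1$ and $k\in C^2$, then $L(k\rho^\alpha)=(k\Lambda_\alpha+o(1))\rho^{\alpha-\sigma}$ as $\rho\to0$.

*Proof.* We may assume that $a=\rho(x)$ is small.

(a) By (5) and symmetry,
$$\mathrm{P.V.}\int_{\Omega-x}z\,d\nu=n\int_{\{a<n\cdot z<1\}}n\cdot z\,d\nu+O(1)=c_0\ell(a)n+O(1).$$
Now apply Taylor's formula. The last assertion follows because $a\ell(a)$ is bounded.

(b) Put $G(s)=(s^\alpha-a^\alpha)1_{s>0}$, so that $L\rho^\alpha(x)=\mathrm{P.V.}\int G(\rho(x+z))\,d\nu$. Tangential integration, scaling, and the substitution $t\mapsto1/t$ on $(1,\infty)$ give
$$\mathrm{P.V.}\int G(a+n\cdot z)\,d\nu=\Lambda_\alpha a^{\alpha-\sigma}.$$
The two integrands differ by at most

- $Ca^{\alpha-1}|z|^2$ for $|z|<a/2$;
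- $C|z|^{2\alpha}+a^\alpha1_{\Delta_x}$ for $a/2\le|z|\le a^{3/4}$;
- $C|z|^\alpha$ for $|z|>a^{3/4}$.

By (5), the total error is at most $Ca^{\alpha-\sigma}(a^{\alpha/2}+a^{(\sigma-\alpha)/4})$.

(c) In the product formula, $\rho^\alpha Lk=O(a^{\alpha+1-\sigma})$. The cross term is $O(a^{\alpha-1})$, since $|s^\alpha-a^\alpha|\le a^{\alpha-1}|s-a|$ for $s\ge0$. ∎

Taylor's formula for $\rho$ gives
$$(x-y)\cdot n(x)\le C|x-y|^2\qquad(x\in\partial\Omega,\ y\in\overline\Omega).\tag{6}$$
So, for large $B_0$ and all $x_0\in\overline\Omega$, the function $Q_{x_0}(x)=|x-x_0|^2e^{-B_0\rho(x)}$ satisfies
$$\partial_nQ_{x_0}\le0\ \text{ on }\partial\Omega,\qquad LQ_{x_0}\le C\ \text{ in }\Omega.\tag{7}$$

**Lemma 2.** A bounded subsolution of $F[u]\le C_0$ belongs to $C^\gamma(\overline\Omega)$ if $\sigma>1$, and to $C^\alpha(\overline\Omega)$ for every $\alpha<1$ if $\sigma=1$. The bounds on the seminorms do not depend on $\|u\|_\infty$.

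*Proof.* Suppose $|u(x)-u(y)|\le S|x-y|^\alpha$ in $\Omega$, with $0\le\alpha<\gamma$. This holds for $\alpha=0$ and $S=\operatorname{osc}u$. Put $\alpha'=1-(\sigma-\alpha)/m\in(\alpha,\gamma)$. Given $B_{2r}(x)\subset\Omega$, set
$$\tau(s)=\min\{s,\max\{r-s,\varepsilon\}\},\qquad\zeta(y)=S'\int_0^{|y-x|}\tau(s)^{\alpha'-1}ds .$$
For small $\varepsilon$, $u-\zeta$ attains its maximum at some $y\in B_{3r/2}(x)$.

Suppose $y\ne x$, and write $\tau=\tau(|y-x|)\le r/2$. On $B_{\tau/2}(y)$, the gradient $D\zeta$ has Lipschitz constant at most $CS'\tau^{\alpha'-2}$. Using $\zeta$ inside this ball and the Hölder bound outside it, we get
$$cS'^m\tau^{\alpha-\sigma}\le C+CS'\tau^{\alpha'-\sigma}+\frac{CS}{\sigma-\alpha}\tau^{\alpha-\sigma}.$$
This is impossible for $S'=C_1(1+S/(\sigma-\alpha))^{1/m}$ with $C_1$ large. Thus $y=x$, and $u-u(x)\le CS'r^{\alpha'}$ on $\overline B_r(x)$.

The standard chaining argument in Lipschitz domains [13] gives $[u]_{\alpha'}\le CS'$. Its constant is uniform for $\alpha'\in[1-\sigma/m,1]$.

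Iteration gives exponents $\alpha_j\uparrow\gamma$ and seminorms $S_j$. If $\sigma>1$, then $S_{j+1}\le C(1+S_j)^{1/m}$ with $C$ independent of $j$, so $\limsup S_j$ is bounded by the data. If $\sigma=1$, then $S_0\le CS_1\le C(1+S_0)^{1/m}$ bounds $S_0$, and finitely many iterations suffice. ∎

## 3. Contact points on the boundary

In Lemmas 3 and 4, $u$ is a bounded subsolution of $F[u]\le C$, and $v$ is a bounded supersolution of $F[v]\ge-C$. Lemmas 2–4 use only (H1), so they also apply to $H^\mu$, with $\mu k_*$ in place of $k_*$.

**Lemma 3.** In the reflecting regime, $-u$ satisfies (N) at every boundary point.

*Proof.* Suppose $\zeta$ touches $u$ from above at $x_0\in\partial\Omega$, with $\partial_n\zeta(x_0)<0$. Perturb $\zeta$ to $\zeta-\varepsilon(\rho^\alpha+\rho^\beta)$, where $\alpha<\gamma$ and $\beta<1$. By Lemma 2, the new contact points $x_\varepsilon\to x_0$ are interior.

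At these points the test gradient has length at least $\varepsilon\alpha\rho^{\alpha-1}$. Since $m(\alpha-1)<\alpha-\sigma$,
$$-L\zeta+\big[\varepsilon L(\rho^\alpha+\rho^\beta)+c(\varepsilon\alpha)^m\rho^{\alpha-\sigma}\big]\le C .$$
Lemma 1(a) gives $-L\zeta(x_\varepsilon)\to+\infty$. It therefore suffices to make the bracket nonnegative.

If $\gamma>\kappa$, fix $\alpha=\beta\in(\kappa,\gamma)$.

If $\gamma=\kappa$, take $\varepsilon_0$ from Lemma 1(b) for a neighbourhood of $\kappa$, and fix $\beta\in(\kappa,1)$ with $\beta\le\kappa+\varepsilon_0/2$. For all $\alpha$ close to $\kappa$, the term $L\rho^\beta$ absorbs the error in $L\rho^\alpha$. Thus $L(\rho^\alpha+\rho^\beta)\ge\Lambda_\alpha\rho^{\alpha-\sigma}$ in a fixed boundary strip. Since $\Lambda_\kappa=0$, we can choose $\alpha=\alpha(\varepsilon)<\kappa$ with $|\Lambda_\alpha|\le c\,\varepsilon^{m-1}\alpha^m$. ∎

In the singular regime we need two computations. First, let $x\to x_0\in\partial\Omega$ and put $h_0=H_\infty(x_0,-n(x_0))$. For fixed $\zeta\in C^2$, Lemma 1 and (H1) give
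$$F[\zeta-k\rho^\alpha]=k\rho^{\alpha-\sigma}\Big(\Lambda_\alpha+o(1)+(h_0\alpha^m+o(1))(k\rho^{\alpha-\gamma})^{m-1}\Big).\tag{8}$$
This is uniform for $\alpha$ near $\gamma$ and for $k>0$ bounded away from zero.

Second, let $\gamma<\alpha\le\kappa$ and put $w=\rho^\kappa-\rho^{\kappa+\tau}$, with $\tau>0$ small. Then $c\rho^\kappa\le w\le\rho^\kappa$, and $Lw\le-c\rho^{\tau-1}$ near $\partial\Omega$. Let $f$ be smooth and concave, with $c\le f'(s)\le Cs^{\alpha/\kappa-1}$ on $(0,1]$. Since $Lf(w)\le f'(w)Lw$,
$$F[\zeta-f(w)]\le-f'(w)\rho^{\tau-1}\big(c-C\rho^{2-\sigma-\tau}-C\rho^{(\alpha-\gamma)(m-1)-\tau}\big)\longrightarrow-\infty\tag{9}$$
as $\rho\to0$, uniformly over such $f$.

**Lemma 4.** In the singular regime, let $x_0\in\partial\Omega$.

(a) If $k>k_*(x_0)$, no $C^2$ function touches $u+k\rho^\gamma$ from above at $x_0$.

(b) Suppose $v$ satisfies (S) wherever $v<g$, and $v(x_0)<g(x_0)$. If $k<k_*(x_0)$, no $C^2$ function touches $v+k\rho^\gamma$ from below at $x_0$.

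By monotonicity in $k$, both statements extend to continuous functions $k(x)$ that satisfy the strict inequality at $x_0$.

*Proof.* (a) Perturb $\rho^\gamma$ to $\rho^\alpha$, with $\alpha\uparrow\gamma$. The new contact points are interior by Lemma 2. There $k\rho^{\alpha-\gamma}\ge k>k_*(x_0)$, so (8) tends to $+\infty$. This is a contradiction.

(b) We first show that no $\zeta-k'\rho^\alpha$, with $\gamma<\alpha<\kappa$ and $k'>0$, touches $v$ from below at a boundary point where $v<g$.

Otherwise $\zeta-k''w^{\alpha/\kappa}$ also touches, for some $k''$. Perturb it to $\zeta-f_\delta(w)$, where $f_\delta(s)=k''(s+\delta)^{\alpha/\kappa}$. Since $f_\delta(w)\le f_\delta(0)+f_\delta'(0)\rho^\kappa$, condition (S) forces the new contact points to be interior. This contradicts (9).

Now suppose $\zeta-k\rho^\gamma$ touches $v$ from below at $x_0$. We may assume $k>0$. Choose $\alpha\in(\gamma,\kappa)$ close to $\gamma$, so that $\Lambda_\alpha+h_0\alpha^mk^{m-1}<0$. Perturb $\rho^\gamma$ to $\min\{\rho^\gamma,\delta^{\gamma-\alpha}\rho^\alpha\}$. By the first step, the new contact points are interior.

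At each of them, $v$ is touched globally from below by $\zeta-k_\delta\rho^\beta$, where $\beta\in\{\gamma,\alpha\}$ is the active exponent. Here $k_\delta\ge k$, and $k_\delta\rho^{\beta-\gamma}\le k$ at the contact point. Thus (8) tends to $-\infty$, a contradiction. ∎

**Lemma 5.** Let $v$ be bounded and lower semicontinuous, and suppose (B) fails at $X_0$. Then there is $\Psi$, continuous on the closure and $C^2$ inside, such that $v-\Psi$ has a strict global minimum at $X_0$ and $\Psi_t+F[\Psi]\to-\infty$ at $X_0$.

Moreover, for supersolutions of $v_t+F[v]\ge-C$, the condition "(B) wherever $v<g$" is preserved under lower half-relaxed limits.

*Proof.* In the reflecting regime, take $\Psi=\zeta$ with $\partial_n\zeta(X_0)>0$, and use Lemma 1(a). In the singular regime, take $\Psi=\zeta-kw$ with $k$ large, and use (9) with $\alpha=\kappa$.

Suppose such a $\Psi$ touches the limit where $v<g$. Then it touches a subsequence at points tending to $X_0$, with converging values. These points cannot lie on the boundary, by (B). They cannot be interior, since $\Psi_t+F[\Psi]\to-\infty$. ∎

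## 4. Coupling censored jumps

For $A,B>0$ and $0\le\varepsilon\le1$, define
$$W(x,y)=\big(x-y,\ A(\rho(x)-\rho(y)),\ \varepsilon\big)\in\mathbb R^{N+2},$$
$$E(x,y)=e^{-B\rho(x)-B\rho(y)},\qquad\phi_\varepsilon=E\,|W| .$$
The function $\phi_0$ is comparable to $|x-y|$.

**Lemma 6.** For every $A\ge A_0(N,\sigma)$ there are $B,C,c,r_0>0$, independent of $\varepsilon$, with the following properties.

(a) If $x\in\partial\Omega$, $y\in\overline\Omega$ and $W\neq0$, then $n(x)\cdot D_x\phi_\varepsilon<0$. The same holds with $x$ and $y$ exchanged.

(b) Let $U,V$ be bounded Borel functions on $\overline\Omega$, and let $K>0$. Suppose $U(x)-V(y)-K\phi_\varepsilon(x,y)$ attains its maximum $M$ at $(x,y)\in\Omega^2$. Suppose also that $W\ne0$, that $r=|x-y|\le r_0$, and that $LU(x)$ and $LV(y)$ are finite. Then
$$LU(x)-LV(y)\le CK .$$

(c) If moreover $\varepsilon=0$, then
$$LU(x)-LV(y)\le CK-c\,r^{-\sigma}\big(M-\sup(U-V)\big).$$

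*Proof.* By (6), $n(x)\cdot D_x|W|\le C|W|$ for $x\in\partial\Omega$. This gives (a) for large $B$.

For (b) and (c), normalize $K=1$. Write $\phi=\phi_\varepsilon$, $a=\rho(x)$ and $b=\rho(y)$. Assume first that $b<\delta_0/2$. Choose coordinates with $n(y)=e_N$, and a rotation $R$ with $Re_N=n(x)$ and $|R-I|\le Cr$.

*Step 1: the jump maps.* Define $j_a(z)=z$ if $z_N\ge0$. If $z_N=-t<0$, define
$$j_a(z)=\frac{f_a(t)}{t}\,z,\qquad f_a(t)=(t^{-\sigma}+a^{-\sigma})^{-1/\sigma}.$$
On each ray, $j_a$ adds a constant to $|z|^{-\sigma}$. Hence it is a $\nu$-preserving bijection of $\mathbb R^N$ onto $\{z_N>-a\}$, and $|j_a(z)|\le|z|$. By symmetry,
$$\mathrm{P.V.}\int_{B_1}j_a\,d\nu=\beta_ae_N,\qquad\beta_a\ge0 .$$

Put $\xi=j_a-j_b$. It vanishes for $z_N\ge0$. Since $\partial_af_a=(f_a/a)^{1+\sigma}\in(0,1)$, for $z_N=-t<0$ we have
$$\xi=s(t)(a-b)\frac zt,\qquad0\le s\le1,\qquad|\xi|\le\frac{|z|}{t}\min\{t,|a-b|\}.\tag{10}$$
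Take $s=0$ if $a=b$. Let $B_1^-=B_1\cap\{z_N<0\}$ and $\Sigma=\int_{B_1^-}s\,d\nu<\infty$. Then
$$\int_{B_1}\xi\,d\nu=-(a-b)\Sigma\,e_N=(\beta_a-\beta_b)e_N.\tag{11}$$

*Step 2: reduction to $\phi$.* On a fixed closed ball $\mathcal O\supset\overline\Omega+B_1$, set
$$\bar U(x')=M+\inf_{y'\in\overline\Omega}\{V(y')+\phi(x',y')\},\qquad\bar V(y')=\sup_{x'\in\mathcal O}\{\bar U(x')-\phi(x',y')\}-M .$$
These functions are Lipschitz, with constants independent of $U$, $V$ and $\varepsilon$. On $\overline\Omega$ we have $\bar U\ge U$ and $\bar V\le V$, with equality at $x$ and $y$ respectively. Also $\bar U(x')-\bar V(y')\le M+\phi(x',y')$ on $\mathcal O^2$.

The symmetric difference of $\Omega-x$ and $Rj_a(B_1)$ lies in a fixed ball and in $\Delta_x\cup Rj_a(B_1^c)$. By (5), the integral of $|z|\,d\nu$ over it is at most $C$. The same holds at $y$. From now on write
$$x'=x+Rj_a(z),\qquad y'=y+j_b(z).$$
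We obtain
$$LU(x)-LV(y)\le L\bar U(x)-L\bar V(y)\le C+\mathrm{P.V.}\int_{B_1}[\phi(x',y')-\phi(x,y)]\,d\nu .\tag{12}$$
The change of variables preserves principal values. Indeed, $\{|j_a(z)|\le\delta<|z|\}$ has $\nu$-measure at most $Ca^{-\sigma}$, and the increment of $\bar U$ there is $O(\delta)$.

*Step 3: the change in $|W|$.* Constants in this step do not depend on $B$. Put $Tz=(z,Az_N,0)$. Taylor's formula gives
$$W':=W(x',y')=W+Y+O(|z|^2),\qquad Y=T\xi+Sj_a,$$
where $S$ is a matrix independent of $z$, with $|S|\le Cr$. Write
$$|W+Y|-|W|=\frac{W\cdot Y}{|W|}+\mathcal R,\qquad0\le\mathcal R\le\min\Big\{\frac{|Y|^2}{2|W|},\,2|Y|\Big\}.$$
Since $(x-y)_N=a-b+O(r^2)$ and $|W|\ge r$, identity (11) gives
$$\mathrm{P.V.}\int_{B_1}\frac{W\cdot Y}{|W|}\,d\nu\le-(1+A^2)\frac{(a-b)^2\Sigma}{|W|}+Cr(\beta_a+\beta_b).\tag{13}$$

Suppose $\sigma>1$. On the hyperplane $z_N=-t$, the mean of $|z|^2/t^2$ with weight $|z|^{-N-\sigma}$ is a finite constant $C_*=C_*(N,\sigma)$. Restricting to $B_1$ can only decrease this mean. By (10),
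$$\int_{B_1}|T\xi|^2d\nu\le(C_*+A^2)(a-b)^2\Sigma .$$
Using $|Y|^2\le\frac32|T\xi|^2+3|Sj_a|^2$, we find
$$\int_{B_1}\mathcal R\,d\nu\le\frac34(C_*+A^2)\frac{(a-b)^2\Sigma}{|W|}+C .$$
If $A^2\ge3C_*$, the negative term in (13) absorbs the first term on the right.

Suppose $\sigma=1$. Then $\mathcal R\le C|W|^{-1/2}|\xi|^{3/2}+Cr|z|^2$. The hyperplane mean of $(|z|/t)^{3/2}$ is finite, so
$$\int_{B_1}\mathcal R\,d\nu\le C+\frac{C}{|W|^{1/2}}\int_0^\infty\min\{t,|a-b|\}^{3/2}\frac{dt}{t^2}\le C+C\frac{|a-b|^{1/2}}{|W|^{1/2}}\le C .$$

In both cases,
$$\mathrm{P.V.}\int_{B_1}(|W'|-|W|)\,d\nu\le C_A+C_Ar(\beta_a+\beta_b).$$

*Step 4: the weight.* Put $E'=E(x',y')$. Then $E'-E=-BE\,(j_a+j_b)_N+O(|z|^2)$, and $(E'-E)(|W'|-|W|)=O(|z|^2)$. The integral in (12) is therefore at most
$$C+E\,(C_Ar-B|W|)(\beta_a+\beta_b).$$
Taking $B\ge C_A$ proves (b).

*Step 5: the gain.* Let $\varepsilon=0$, $h=x-y$ and $Z=B_{2r}(4re_N)$. For small $r$, both $x+Z$ and $y+Z$ lie in $\Omega$. On $Z$ we have $y'=y+z$ and $x'=x+z+O(r^2)$.

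In (12) we discarded the three nonnegative quantities $\bar U-U$, $V-\bar V$ and $M+\phi-\bar U+\bar V$. Keeping them on $Z$ improves (12) by $\int_Z\mathcal D\,d\nu-C$, where
$$\mathcal D(z)=M+\phi(x+z,y+z)-U(x+z)+V(y+z)\ge0 .$$
The triangle inequality for $|W|$ and the Lipschitz continuity of $E$ give
$$\phi(x+z+h,y+z)\le\phi(x+z+h,x+z)+\phi(x+z,y+z)+Cr^2 .$$
Since $y+h=x$, it follows that for $z\in B_r(4re_N)$,
$$\mathcal D(z)+\mathcal D(z+h)\ge M-(U-V)(x+z)-Cr^2 .$$
Both $z$ and $z+h$ lie in $Z$, where the density of $\nu$ is comparable to $r^{-N-\sigma}$. Integration proves (c).

Finally, if $b\ge\delta_0/2$, use $x'=x+z$ and $y'=y+z$ on a fixed small ball in place of $B_1$. The same proof applies, with $\xi=0$ and $\beta_a=\beta_b=0$. ∎

## 5. The maximum is attained in the interior

**Proposition 7.** For each $\mu\in[\frac12,1)$ there are $\eta_0>0$ and $\psi\in C(\overline\Omega)\cap C^2(\Omega)$, with
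$$L\psi\ge c|D\psi|^m-C,\tag{14}$$
such that the following holds for $0<\eta<\eta_0$.

Let $U$ be a bounded subsolution of $-LU+H^\mu(x,DU)\le C_0$, for some $C_0$. Let $V$ be a bounded supersolution of $F[V]\ge-C_0$ that satisfies (B) wherever $V<g$. Suppose $V<g$ at every boundary maximum point of $U-V+\eta\psi$. Then this function attains its maximum at a point of $\Omega$.

*Proof.* In the reflecting regime, take
$$\Theta_1=\eta\rho,\qquad\Theta_2=-\eta\rho,\qquad\psi=2\rho .$$
In the singular regime, choose a positive $k\in C^2$ and $\eta_0>0$ with $\mu k_*<k<(1+\eta_0)k<k_*$ on $\partial\Omega$. Take
$$\Theta_1=k\rho^\gamma,\qquad\Theta_2=(1+\eta)k\rho^\gamma,\qquad\psi=-k\rho^\gamma .$$
In both cases $\Theta_1-\Theta_2=\eta\psi$, and Lemma 1 gives (14).

Put $\tilde U=U+\Theta_1$ and $\tilde V=V+\Theta_2$. For large $K$ and $0<\varepsilon\le K^{-2}$, let $(x,y)$ maximize
$$\tilde U(x)-\tilde V(y)-K\phi_\varepsilon(x,y).$$
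The parameter $A$ is fixed below, independently of $K$ and $\varepsilon$. We keep the notation $r,a,b$ of Section 4.

*Step 1: both points are interior.* Comparison with $(y,y)$ gives
$$K\big(\phi_\varepsilon(x,y)-\phi_\varepsilon(y,y)\big)\le\tilde U(x)-\tilde U(y).\tag{15}$$
Hence $K|W|\le C$. As $K\to\infty$, along subsequences, $x$ and $y$ tend to a maximum point $x_0$ of $\tilde U-\tilde V$, and $V(y)\to V(x_0)$. So, for large $K$, $y\in\partial\Omega$ implies $V(y)<g(y)$.

In the reflecting regime, Lemma 3, condition (N) and Lemma 6(a) now give $x,y\in\Omega$. In the singular regime, Lemma 4 gives the same conclusion.

*Step 2: the viscosity inequalities.* Set
$$P=P_0+\pi n(y),\qquad P_0=\frac{KE}{|W|}(x-y),\qquad\pi=\frac{KE}{|W|}A^2(a-b).$$
Since $K|W|\le C$, both $p=KD_x\phi_\varepsilon$ and $q=-KD_y\phi_\varepsilon$ equal $P+O(1)$. The viscosity inequalities and Lemma 6(b) give
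$$\mathcal H:=L\Theta_1(x)-L\Theta_2(y)+H^\mu(x,p-D\Theta_1(x))-H(y,q-D\Theta_2(y))\le CK .$$
We claim that
$$|P|^m+\ell(a)+\ell(b)\le CK,\tag{16}$$
with $C$ independent of $K$ and $\varepsilon$.

In the reflecting regime, this follows from (3) and Lemma 1(a). In the singular regime, it follows from (3) when $b\ge\delta_1$, for any fixed $\delta_1>0$. The next two steps treat the singular regime with $b<\delta_1$.

*Step 3: positivity on a cone.* Let $\hat y$ be the projection of $y$ on $\partial\Omega$. Write $n=n(y)$, $h=H_\infty(\hat y,\cdot)$, and
$$\alpha=k(\hat y)\gamma a^{\gamma-1},\qquad\beta=k(\hat y)\gamma b^{\gamma-1},\qquad\theta=\Big(\frac{k_*(\hat y)}{k(\hat y)}\Big)^{m-1}\in(1,\mu^{1-m}).$$
Put $\mathcal N=|P|+\alpha+\beta$. Lemma 1(c) and (H1) give $\mathcal H=G+o(\mathcal N^m)$ as $\delta_1\to0$ and $K\to\infty$, where
$$G=\mu^{1-m}h(P-\alpha n)-h(P-(1+\eta)\beta n)-\theta h(-\alpha n)+(1+\eta)\theta h(-\beta n).$$

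Regard $G$ as a homogeneous function of $(P,\alpha,\beta)\in\mathbb R^N\times[0,\infty)^2$. Consider the closed cone
$$\mathcal C=\{\alpha=\beta\}\ \cup\ \{P=sn\text{ for some }s\text{ with }s(\alpha-\beta)\le0\}.$$
The function $s\mapsto h(sn)$ is convex, because $h$ is positive and $m$-homogeneous. Hence, on $\mathcal C$,
$$h(P-\alpha n)-h(-\alpha n)\ge h(P-\beta n)-h(-\beta n).$$
Since $\theta>1$, we also have $h(X+X')\le\theta h(X)+C|X'|^m$ for all $X,X'$. Therefore, on $\mathcal C$,
$$G\ge(\mu^{1-m}-\theta)h(P-\alpha n)+(c\eta-C\eta^m)\beta^m .$$
Decrease $\eta_0$ so that the last coefficient is positive. The right side then vanishes only if $\beta=0$ and $P=\alpha n$. In $\mathcal C$, this forces $(P,\alpha,\beta)=0$.

By compactness, there are $\delta_2,c>0$, independent of $\hat y$ and $A$, such that
$$G\ge c\,\mathcal N^m\quad\text{whenever}\quad\operatorname{dist}((P,\alpha,\beta),\mathcal C)\le\delta_2\mathcal N.\tag{17}$$

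*Step 4: the choice of $A$.* Our triple satisfies $\pi(\alpha-\beta)\le0$. Its distance to $\mathcal C$ is therefore at most $\min\{|P_0|,|\alpha-\beta|\}$, and we may assume $r>0$.

We have $\phi_\varepsilon(x,y)-\phi_\varepsilon(y,y)\ge Er^2/(2|W|)-C\varepsilon r$. For large $K$, inequality (15) and Lemma 2 yield
$$|P_0|\le(2[\tilde U]_\gamma+1)\,r^{\gamma-1}.$$
This constant does not depend on $A$. There are three cases.

- If $|a-b|\ge r/A$, then $|\pi|\ge A|P_0|$. Hence $|P_0|\le\mathcal N/(A-1)$.
- If $|a-b|<r/A$ and $\min\{a,b\}\ge r/\sqrt A$, then $|\alpha-\beta|\le\mathcal N/\sqrt A$.
- If $\min\{a,b\}<r/\sqrt A$, then $\mathcal N\ge cA^{(1-\gamma)/2}r^{\gamma-1}$. Hence $|P_0|\le CA^{-(1-\gamma)/2}\mathcal N$.

Fix $A$ so large that (17) applies in all three cases. Then take $\delta_1$ small and $K$ large. We obtain $\mathcal N^m\le CK$. This proves (16), because $\alpha^m\ge ca^{\gamma-\sigma}\ge c\,\ell(a)$, and likewise for $\beta$.

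*Step 5: conclusion.* Fix a large $K$ and let $\varepsilon\to0$. By (16), a subsequence of $(x,y)$ converges to some $(\bar x,\bar y)\in\Omega^2$, which is a maximum point for $\varepsilon=0$.

If $\bar x\neq\bar y$, the limit of $P$ satisfies
$$P\cdot(\bar x-\bar y)=\frac{KE}{|W|}\big(|W|^2+O(r^3)\big)\ge cKr .$$
Then (16) gives $K^m\le CK$, which is false for large $K$. So $\bar x=\bar y$, and this interior point maximizes $\tilde U-\tilde V$. ∎

## 6. Comparison and existence

We reduce time-dependent inequalities to stationary ones. Let $u$ be a subsolution of (1), let $J\subset(0,T)$ be a compact interval, and let $\tau$ be interior to $J$. For small $\delta$, define the *slice*
$$U(x)=\max_{t\in J}\Big\{u(x,t)-\frac{(t-\tau)^2}{2\delta}\Big\}.$$
Maximizers lie within $C\sqrt\delta$ of $\tau$. A test function for $U$ gives a test function for $u$, so $F[U]\le C_\delta$. The boundary values of $U$ are its upper limits from $\Omega$. By Lemma 2,
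$$u(x,t)\le\max_{|s-\tau|\le C\sqrt\delta}u(y,s)+C_\delta|x-y|^{\gamma/2}+\frac{(t-\tau)^2}{2\delta}\qquad(x,y\in\overline\Omega,\ t\in J).\tag{18}$$

Similarly, if $v$ is a supersolution of (D), its slice $V(x)=\min_{s\in J}\{v(x,s)+(s-\tau)^2/(2\delta)\}$ satisfies $F[V]\ge-C_\delta$. It satisfies (B) wherever $V<g_J:=\min_{s\in J}g(\cdot,s)$.

**Proposition 8.** Let $u$ be a subsolution of (1) and $v$ a supersolution of (D). Put $M(t)=\max_{\overline\Omega}(u-v)(\cdot,t)$. Suppose that $\vartheta\in C^1$, that $M-\vartheta$ has a local maximum at $t_0\in(0,T)$, and that $u(\cdot,t_0)-M(t_0)<g(\cdot,t_0)$ on $\partial\Omega$. Then
$$\vartheta'(t_0)+\lambda M(t_0)+\nu_0\int_\Omega\big[M(t_0)-(u-v)(x,t_0)\big]dx\le0.\tag{19}$$

*Proof.* We may assume that the maximum is strict on a compact neighbourhood $J$ of $t_0$. By semicontinuity, we may also assume that $u-M(t_0)\le g_J-\varepsilon_1$ on $\partial\Omega\times J$, for some $\varepsilon_1>0$.

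Let $\mu=1-\delta$ and take $\psi$ from Proposition 7. By (14), we can choose $\eta<\eta_0$ so small that
$$\eta\|\psi\|_\infty\le\delta,\qquad\eta L\psi-C_\mu\eta^m|D\psi|^m\ge-\delta.\tag{20}$$
On $\overline\Omega\times J^3$, maximize
$$\Phi=\mu u(x,t)-v(x,s)+\eta\psi(x)-\vartheta(\tau)-\frac{(t-\tau)^2+(s-\tau)^2}{2\delta}.$$
As $\delta\to0$, at maximum points we have $t,s,\tau\to t_0$ and $\mu u(x,t)-v(x,s)\to M(t_0)$, and the quadratic term tends to zero.

Freeze a maximizing $\tau$, and form the slices $U$ of $\mu u$ and $V$ of $v$. At a boundary maximum point of $U-V+\eta\psi$,
$$V\le\max_Ju-M(t_0)+o(1)<g_J .$$
By Proposition 7, $\Phi$ has a maximum point whose space coordinate $\bar x$ lies in $\Omega$.

Now replace $v(x,s)$ by $v(y,s)$ in $\Phi$, and subtract $|x-y|^2/(2\varepsilon)+\zeta(x)$. Here $\zeta$ is a positive multiple of $|x-\bar x|^2$, so small that $|\zeta|\le\delta$ in $\Omega$ and $|L\zeta|\le\delta$ near $\bar x$.

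As $\varepsilon\to0$ along a subsequence, the maximum points satisfy $x,y\to\bar x$ and $(t,s,\tau)\to(\bar t,\bar s,\bar\tau)$. The limit maximizes $\Phi$, and the values of $u$ and $v$ converge to their values at the limit. Stationarity in $\tau$ gives $\vartheta'(\tau)=(t+s-2\tau)/\delta$.

Put $p=(x-y)/\varepsilon$ and $\tilde u=\mu u+\eta\psi-\zeta$. Subtracting the viscosity inequalities gives
$$\begin{aligned}&\vartheta'(\tau)+\lambda\big(\mu u(x,t)-v(y,s)\big)+\eta L\psi(x)+H^\mu(x,p-\eta D\psi+D\zeta)-H(y,p)\\&\qquad\le L\tilde u(x,t)-Lv(y,s)+\delta .\end{aligned}$$

Fix a small $r>0$. By maximality, the jumps with $|z|<r$ contribute a nonpositive amount to the right side. Let $Z=\tilde u(\cdot,\bar t)-v(\cdot,\bar s)$, which is maximal at $\bar x$. The kernel is at least $\nu_0$, so Fatou's lemma bounds the upper limit of the right side by
$$\delta-\nu_0\int_{\Omega\setminus B_r(\bar x)}(Z(\bar x)-Z).$$
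In particular, $p$ stays bounded, by (3). Let $\varepsilon\to0$ and then $r\to0$, and use (4) and (20). We get
$$\vartheta'(\bar\tau)+\lambda\big(\mu u(\bar x,\bar t)-v(\bar x,\bar s)\big)+\nu_0\int_\Omega(Z(\bar x)-Z)\le(C_H+3)\delta .$$
Letting $\delta\to0$ and using Fatou's lemma again proves (19). ∎

**Proof of Theorem 1.**

*Comparison.* Suppose $M$ is positive somewhere. For small $\delta$, the upper semicontinuous function $M(t)-\delta/(T-t)$ has a positive maximum at some $t_0\in(0,T)$. Since $u\le g$ and $M(t_0)>0$, Proposition 8 applies, and (19) is a contradiction. In the stationary case, take $\vartheta=0$.

*Barriers.* Given $\varepsilon>0$, choose $\zeta\in C^2$ with $\|\zeta-u_0\|_\infty\le\varepsilon$ and $\partial_n\zeta\ge0$ on $\partial\Omega$. To obtain it, add $C\delta(1-e^{-\rho/\delta})$ to a smooth approximation of $u_0$.

For large $C_\varepsilon$, Lemma 1 shows that
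$$\underline u_\varepsilon=\zeta-2\varepsilon-C_\varepsilon t,\qquad\overline u_\varepsilon=\zeta+2\varepsilon-\varepsilon\rho^{\gamma/2}+C_\varepsilon t$$
are a sub- and a supersolution of (D). For $\overline u_\varepsilon$, the gradient term dominates near $\partial\Omega$. Condition (B) holds everywhere, because none of its test functions can touch this cusp from below.

*Perron's method.* Let $\mathcal S$ be the set of subsolutions of (D) that lie above $\underline u_1$ and are at most $u_0$ at $t=0$. By comparison, they lie below every $\overline u_\varepsilon$. Let $u$ be the upper semicontinuous envelope of $\sup\mathcal S$.

The barriers show that $u$ attains $u_0$ continuously. Estimate (18), with $y\in\partial\Omega$, is uniform over $\mathcal S$ and gives $u\le g$. Hence $u\in\mathcal S$. As usual, the lower envelope $u_*$ is a supersolution in the interior.

Suppose (B) fails for $u_*$ at a point where $u_*<g$. Take $\Psi$ from Lemma 5, normalized to equal $u_*$ there. For small $\delta>0$, the function $\max\{u,\Psi+\delta\}$ belongs to $\mathcal S$ and exceeds $u$ somewhere. This is impossible.

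Thus $u_*$ is a supersolution of (D). Comparison gives $u\le u_*$, so $u$ is a continuous solution. By uniqueness, the solutions for different $T$ agree.

The stationary proof is the same, with barriers $-C$ and $C-\rho^{\gamma/2}$, and with Lemma 2 in place of (18). ∎

The last upper barrier does not depend on $g$. So, for $\lambda>0$, large boundary data are lost on all of $\partial\Omega$.

## 7. Proofs of Theorems 2 and 4

### Equivalence of (R) and (N)

We show that, in either regime, a supersolution $v$ satisfies (R) on $\{v<g\}$ if and only if it satisfies (N) there. We omit time; to include it, add $(t-t_0)^2$ to $Q_{x_0}$ below.

If $\partial_n\zeta(x_0)>0$, then $L\zeta\to+\infty$ at $x_0$. Hence (R) implies (N).

Conversely, assume (N), and suppose that (R) fails for $\zeta$ at $x_0$. Then $L\zeta$ is bounded below near $x_0$. By Lemma 1(a), $\partial_n\zeta\ge0$ at nearby boundary points.

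Fix a small $\delta>0$ and minimize $v-(\zeta-\delta Q_{x_0}+\varepsilon\rho)$. As $\varepsilon\to0$, the minimum points tend to $x_0$ and the values of $v$ tend to $v(x_0)$. These points are interior, by (N) and (7). But
$$L(\zeta-\delta Q_{x_0}+\varepsilon\rho)\ge L\zeta-C(\delta+\varepsilon),$$
so the interior supersolution inequality fails. This is a contradiction.

### Proof of Theorem 2(a)

The first assertion has just been proved. The Neumann condition follows from (B) and Lemma 3. It remains to prove the Lipschitz bound.

Put $\theta_1=\min\{\theta_0,\gamma/2\}$ and fix $0<\theta<\min\{\theta_1,\sigma-1\}$. The function $\omega(s)=\int_0^s(1+t^\theta)^{-1}dt$ is concave. On bounded intervals,
$$c\le\omega'\le1,\qquad\omega(s)-s\omega'(s)\ge cs^{1+\theta}.\tag{21}$$
Let $x_0$ range over a compact subset of $\Omega\cup\Gamma$. We claim that, for large $K$,
$$u(x)-u(y)-Q_{x_0}(y)-K\omega(\phi_0(x,y))\le0\quad\text{on }\overline\Omega\times\overline\Omega .$$
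Taking $y=x_0$ then gives the bound.

Suppose there is a positive maximum at $(x,y)$. Then $r=|x-y|>0$, and Lemma 2 gives $Kr+|y-x_0|^2\le Cr^\gamma$. Hence
$$K^{m-1}\le Cr^{1-\sigma},\qquad|DQ_{x_0}(y)|\le Cr^{\gamma/2},$$
and $r\to0$ as $K\to\infty$. In particular, $y\in\Omega\cup\Gamma$ for large $K$.

Let $K'=K\omega'(\phi_0(x,y))$. By concavity, $(x,y)$ also maximizes $u(x)-(u+Q_{x_0})(y)-K'\phi_0(x,y)$. By (21), this maximum is at least $cKr^{1+\theta}$. Both points are interior, by Lemma 3, (N), (7) and Lemma 6(a).

The two test gradients satisfy $|p|,|q|\le CK$ and $|p-q|\le Cr^{\gamma/2}$. Lemma 6(c), (7) and (H3) now give
$$cKr^{1+\theta-\sigma}\le CK+|H(x,p)-H(y,q)|\le CK+CKr^{1+\theta_1-\sigma}.$$
This is impossible for small $r$. ∎

### Proof of Theorem 2(b)

The Hölder bound and the contact statements are Lemmas 2 and 4.

Suppose (2) fails, and let $k=k_*(x_0)/2$. For every $\eta>0$, the function $u+k\rho^\gamma+\eta|x-x_0|^\gamma$ then has a local minimum at $x_0$. Perturb $|x-x_0|^\gamma$ to $b_\delta=(|x-x_0|^2+\delta^2)^{\gamma/2}$. The new contact points are interior by Lemma 4(b).

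Uniformly in $\delta$, we have $|Db_\delta|\le C\rho^{\gamma-1}$. Splitting the integral at radius $\rho/2$ gives $|Lb_\delta|\le C\rho^{\gamma-\sigma}$. For small $\eta$, the computation (8) therefore gives $F\le-c\rho^{\gamma-\sigma}\to-\infty$ at the contact points. This contradiction proves (2).

For nonuniqueness, let $u_\tau$ solve (D) for $u-Lu+|Du|^m=0$ with $g=\tau\in(0,1)$. Comparison gives $0\le u_\tau\le\tau$.

At boundary points where $u_\tau<\tau$, condition (S) implies (N). At boundary points where $u_\tau=\tau$, condition (N) holds because $u_\tau$ has a maximum. So $u_\tau$ satisfies (R) on all of $\partial\Omega$. It therefore solves the problem with $g=1$ and with (R) in place of (B).

For small $\tau$, (8) shows that $\max\{0,\tau-\frac12k_*\rho^\gamma\}$ is a subsolution. Hence $u_\tau=\tau$ on $\partial\Omega$, and these solutions are all distinct. ∎

### Proof of Theorem 4

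Take $\omega$ as in (21), with $\theta<\sigma-1$. For $0<\eta\le1$, put $U=u+\eta\rho$ and $V=v-\eta\rho$. For $0<\varepsilon\le1/K$, maximize
$$U(x)-V(y)-K\omega(\phi_\varepsilon(x,y)).$$
At a maximum point, $r\le C/K$. Both points are interior by Lemma 6(a) and the Neumann conditions. The viscosity inequalities give
$$\eta\big(L\rho(x)+L\rho(y)\big)\le CK+LU(x)-LV(y).\tag{22}$$

Linearize $\omega$ as above. By Lemma 6(b), the right side of (22) is at most $CK$. So, as $\varepsilon\to0$, we obtain a maximum point $(\bar x,\bar y)\in\Omega^2$ for $\varepsilon=0$.

If $\bar x\ne\bar y$, then (22) holds at this point too. Lemma 6(c) and (21) give $cKr^{1+\theta-\sigma}\le CK$. This is impossible for a large $K$ that does not depend on $\eta$.

Thus $U-V$ has an interior maximum point $\bar x$, and
$$U(x)-V(y)\le\max(U-V)+CK|x-y| .$$
Apply the quadratic doubling of Proposition 8 at $\bar x$. The last inequality bounds its gradient $p$ by $CK$. Let the doubling parameter and then the localizing term tend to zero. For some $|p|\le CK$, we obtain
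$$\lambda(u-v)(\bar x)\le-2\eta L\rho(\bar x)+H(\bar x,p+\eta n)-H(\bar x,p-\eta n).$$
Since $L\rho\ge-C$, letting $\eta\to0$ gives $\max(u-v)\le0$. ∎

## 8. Proof of Theorem 3

*Existence of $(\chi,\bar c)$.* Let $u_\lambda$ be the stationary state-constraint solution for $0<\lambda\le1$. The barriers $-C/\lambda$ and $C/\lambda-\rho^{\gamma/2}$ give $|\lambda u_\lambda|\le C$.

Fix $x^*\in\Omega$. By Lemma 2, along a sequence $\lambda\to0$ we have $u_\lambda-u_\lambda(x^*)\to\chi$ and $\lambda u_\lambda\to-\bar c$, uniformly. By Lemma 5, $\chi$ is a state-constraint solution.

*Contraction.* Let $u_1,u_2$ be state-constraint solutions of (1) with $\lambda=0$. Put $z=u_1-u_2$, $M=\max_xz$ and $\underline M=\min_xz$. Proposition 8 gives
$$M'\le-\nu_0\int_\Omega(M-z),\qquad\underline M'\ge\nu_0\int_\Omega(z-\underline M)\tag{23}$$
in the viscosity sense. All terms are continuous, so these inequalities also hold in integrated form.

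Thus $M$ is nonincreasing, $\underline M$ is nondecreasing, and
$$(M-\underline M)'\le-\nu_0|\Omega|\,(M-\underline M).$$
So $z$ converges to a constant at rate $e^{-\nu_0|\Omega|t}$. Applied to $\chi_i-\bar c_it$, this proves both uniqueness statements. It also proves (a) when $g\equiv+\infty$.

*The case $\bar c>0$.* Comparison gives $u\le\chi-\bar ct+C$. For large $t$, we therefore have $u<g$ on all of $\partial\Omega$. From then on, $u$ is a state-constraint solution, and the contraction proves (a).

*Compactness when $\bar c\le0$ and $g$ is finite.* Comparison gives $u\ge\chi-C$ and
$$\|u(\cdot,t+h)-u(\cdot,t)\|_\infty\le\|u(\cdot,h)-u_0\|_\infty .$$
Because of this bound and $\lambda=0$, the constants in (18) do not depend on $\tau\ge1$. Hence $u$ is uniformly continuous on $\overline\Omega\times[0,\infty)$. Since $u\le g$ on $\partial\Omega$, it is also bounded.

*The case $\bar c=0$.* The first inequality in (23) holds for $z=u-\chi$, since only the supersolution needs to satisfy the state constraint. So $M$ converges and $\int_0^\infty\!\int_\Omega(M-z)<\infty$. Uniform continuity gives $M-z\to0$ uniformly. This proves (b).

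*The case $\bar c<0$.* We first prove stationary comparison. Let $U,V$ be a sub- and a supersolution of (D), and suppose $M=\max(U-V)>0$.

By (19), $U-V=M$ almost everywhere. By upper semicontinuity, this holds on $\overline\Omega$. Hence $V<g$ on $\partial\Omega$, and $V$ is a state-constraint supersolution. Proposition 8, applied to $\chi-\bar ct$ and $V$, gives $-\bar c\le0$, a contradiction.

Finally, $\limsup_{t\to\infty}u$ and $\liminf_{t\to\infty}u$ are continuous. By stability and Lemma 5, they are a stationary sub- and supersolution of (D). They therefore coincide, and equicontinuity makes the convergence uniform. This proves (c). ∎

## References

1. G. Barles, E. Topp, Lipschitz regularity for censored subdiffusive integro-differential equations with superfractional gradient terms, *Nonlinear Anal.* 131 (2016).
2. G. Barles, S. Koike, O. Ley, E. Topp, Regularity results and large time behavior for integro-differential equations with coercive Hamiltonians, *Calc. Var. PDE* 54 (2015).
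3. G. Barles, E. Chasseigne, C. Georgelin, E. R. Jakobsen, On Neumann type problems for nonlocal equations set in a half space, *Trans. AMS* 366 (2014).
4. G. Barles, F. Da Lio, On the generalized Dirichlet problem for viscous Hamilton–Jacobi equations, *J. Math. Pures Appl.* 83 (2004).
5. G. Barles, C. Imbert, Second-order elliptic integro-differential equations: viscosity solutions' theory revisited, *Ann. IHP Anal. Non Linéaire* 25 (2008).
6. K. Bogdan, K. Burdzy, Z.-Q. Chen, Censored stable processes, *Probab. Theory Related Fields* 127 (2003).
7. L. Caffarelli, L. Silvestre, Regularity theory for fully nonlinear integro-differential equations, *Comm. Pure Appl. Math.* 62 (2009).
8. I. Capuzzo Dolcetta, F. Leoni, A. Porretta, Hölder estimates for degenerate elliptic equations with coercive Hamiltonians, *Trans. AMS* 362 (2010).
9. A. Ciomaga, T. M. Lê, O. Ley, E. Topp, Comparison principle for general nonlocal Hamilton–Jacobi equations with superlinear gradient, arXiv:2409.11124.
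10. A. Ciomaga, T. M. Lê, O. Ley, E. Topp, Improved regularity for nonlocal Hamilton–Jacobi equations with superlinear Hamiltonians, arXiv:2609.16918.
11. M. M. Fall, Regional fractional Laplacians: boundary regularity, arXiv:2007.04808.
12. D. Ghilli, On Neumann problems for nonlocal Hamilton–Jacobi equations with dominating gradient terms, arXiv:1601.04308.
13. F. W. Gehring, O. Martio, Lipschitz classes and quasiconformal mappings, *Ann. Acad. Sci. Fenn. Ser. A I Math.* 10 (1985).
14. N. Guillen, C. Mou, A. Święch, Coupling Lévy measures and comparison principles for viscosity solutions, arXiv:1805.06955.
15. H. Ishii, P.-L. Lions, Viscosity solutions of fully nonlinear second-order elliptic partial differential equations, *J. Differential Equations* 83 (1990).
16. J.-M. Lasry, P.-L. Lions, Nonlinear elliptic equations with singular boundary conditions and stochastic control with state constraints, *Math. Ann.* 283 (1989).
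17. A. Quaas, E. Topp, Ergodic pairs for fractional Hamilton–Jacobi equations on bounded domains: large solutions, arXiv:2601.11241.
18. T. Tabet Tchamba, Large time behavior of solutions of viscous Hamilton–Jacobi equations with superquadratic Hamiltonian, arXiv:0903.4679.
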